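\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness and sharp convergence rate for a stiff limit\\ of non-homogeneous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit $k\to\infty$ of the conservation laws with flux $\rho(1-\rho^k)U(x)$, introduced by Masson, Perthame and Santambrogio to model a crowd that congestion can only slow down. They solved the limit system along a subsequence, for BV data and a contracting field $U\in W^{2,\infty}$. We prove that this system is well posed for every bounded field $U\in W^{1,1}_{\rm loc}$ and every integrable density, with no sign condition. The whole family of densities converges, and the pressures converge strongly outside an explicit set on which the limit pressure is not unique. We obtain the complementarity equation and, for Lipschitz fields, a formula for the pressure. For BV data and fields with bounded divergence, the inviscid solutions converge in $L^1$ at the rate $\log k/k$, which is optimal. We also show that the BV bound can fail when the field is not contracting.
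\end{abstract}

\section{Introduction}

A macroscopic model of crowd motion with hard congestion describes a density $\rho\le 1$ of individuals who wish to move with a velocity $U(x)$. In the model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS}, the constraint is enforced by projecting $U$, and people may be pushed forward. Masson, Perthame and Santambrogio \cite{MPS} proposed instead to multiply $U$ by a factor $1-p\in[0,1]$, so that priority goes to those in front. This leads to the free boundary problem
\begin{equation}\label{FB}
\left\{\begin{aligned}
&\p_t\rho+\nabla\cdot(\rho(1-p)U)=0,\qquad p(1-\rho)=0,\\
&\nabla\cdot((1-p)U)=0\ \text{ in }\Omega(t),\qquad p=0\ \text{ on }\p\Omega_f(t).
\end{aligned}\right.
\end{equation}
Here $\Omega(t)$ is the interior of the saturated zone $\{\rho(t)=1\}$, and $\p\Omega_f(t)$ is the part of its boundary where $U$ points outwards. The problem is approximated by
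\begin{equation}\label{CL}
\p_t\rho+\nabla\cdot(F_k(\rho)U)=\eps\Delta\rho,\qquad F_k(\rho)=\rho(1-\rho^k),\qquad \rho(0)=\rho^0 .
\end{equation}
We call $\rho_{k,\eps}$ the solution and $p_{k,\eps}=\rho_{k,\eps}^k$ the pressure.

The main theorem of \cite{MPS} assumes that $\rho^0\in BV$, that $U\in W^{2,\infty}$, and that the symmetric part of $DU$ satisfies $D^SU\le0$. It gives, along a subsequence $k\to\infty$, $\eps\to0$, a strong limit $\rho\in L^\infty(0,T;BV)$ and a weak limit $p$ such that
\begin{equation}\label{S}
\left\{\begin{aligned}
&\p_t\rho+\nabla\cdot(\rho(1-p)U)=0,\\
&-U\cdot\nabla p+(\one_{\{\rho=1\}}-p)\,\nabla\cdot U\le0,\\
&p(1-\rho)=0,\qquad 0\le p\le 1,\qquad 0\le\rho\le1 .
\end{aligned}\right.
\end{equation}
The sign condition is used for a uniform BV estimate, which is the source of compactness. Uniqueness and strong convergence of the pressure are left open there, and the second line of \eqref{FB} is obtained only under further assumptions on $U$ and on the solution.

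We use no BV estimate, and we prove the following.
\begin{itemize}
\item For $U\in L^\infty\cap W^{1,1}_{\rm loc}$ and $\rho^0\in L^1$ with values in $[0,1]$, system \eqref{S} has a solution and its density is unique. No entropy condition has to be added. The whole family $\rho_{k,\eps}$ converges, whatever the relative sizes of $k$ and $\eps$ (Theorem~\ref{main}).
\item The pressure is unique, and $p_{k,\eps}$ converges strongly, outside an explicit set $Z$. On $Z$ uniqueness is false. When $U$ is a gradient, it vanishes on $Z$.
\item The complementarity equation in $\Omega(t)$ always holds. For Lipschitz $U$ the boundary condition holds along almost every streamline, and $p$ is given by a formula.
\item If $\rho^0\in BV$ and $\nabla\cdot U\in L^\infty$, then $\|\rho_{k,0}(t)-\rho(t)\|_{L^1}\le C\log k/k$ in every dimension. This rate is optimal (Theorem~\ref{rate}).
\item Without the sign condition the limit density may leave $BV$ at once, even when $U$ is smooth (Proposition~\ref{noBV}).
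\end{itemize}
The first result covers $U=-x/|x|$ for $d\ge2$, the field of a crowd walking at unit speed towards one point. We do not give a rate in the auxiliary parameter $\eps$.

System \eqref{S} is a conservation law whose flux jumps at $\rho=1$. In one dimension such fluxes appear in supply chain models \cite{AGH}, and a related relaxation is used for an obstacle problem in \cite{AKPR}. Entropy solutions for fluxes that are discontinuous in the unknown were studied by Carrillo \cite{Car}, by Bul\'\i\v cek, Gwiazda, M\'alek and \'Swierczewska-Gwiazda \cite{BGMS} and by Panov \cite{Pan}; see \cite{BGS} for a dependence on $x$ of a different structure. From these works we take the continuous parametrization of the graph of the flux, combined with the measure-valued version \cite{DiP} of Kruzhkov's doubling of variables \cite{Kr}. Sobolev fields are handled as in DiPerna and Lions \cite{DL}; see \cite{BJ} for compactness with a fixed nonlinearity.

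Rates for the stiff limit of the porous medium equation are known in negative Sobolev and Wasserstein distances \cite{DDP,DMS}, and pass to Lebesgue norms by interpolation, with a loss. Here we estimate the $L^1$ distance directly. We use the variational description of traffic and queues due to Newell \cite{New} and Daganzo \cite{Dag}, and Topkis's comparison argument for submodular functions \cite{Top}.

\medskip
\textbf{Organization of the paper.} In Section~\ref{sec2} we prove a contraction estimate, deduce the convergence of the density and of the pressure, and recover \eqref{FB}. In Section~\ref{sec3} we prove the convergence rate, first in dimension one and then in any dimension, and we give the counterexample to the BV bound.

\section{Main results}\label{sec2}

\subsection{Notations and preliminary results}

Throughout the paper we use the following notations and assumptions:
\begin{itemize}
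\item $d\ge1$, $T>0$, $Q_T=(0,T)\times\R^d$, $k\ge1$ and $0\le\eps\le1$;
\item $U\in L^\infty(\R^d)\cap W^{1,1}_{\rm loc}(\R^d)$, and $\rho^0\in L^1(\R^d)$ with $0\le\rho^0\le1$;
\item $U\cdot\nabla f=\nabla\cdot(fU)-f\,\nabla\cdot U$ for bounded $f$;
\item $\omega_\delta$ is a standard mollifier, and $\eta_R=\eta(\cdot/R)$ a smooth compactly supported cutoff equal to $1$ on $B_R$;
\item $\Omega(t)$ is the largest open set on which $\rho(t)=1$ almost everywhere.
\end{itemize}
A \emph{solution} of \eqref{S} is a distributional solution with $\rho\in C([0,T];L^1_{\rm loc})\cap L^1(Q_T)$ and $\rho(0)=\rho^0$. Since the flux is integrable, testing with $\eta_R$ shows that mass is conserved, and therefore $\rho\in C([0,T];L^1)$. The inequality in \eqref{S} can be written
\begin{equation}\label{mu}
\nabla\cdot(pU)=\one_{\{\rho=1\}}\nabla\cdot U+\mu,\qquad\mu\ge0 .
\end{equation}
We use the commutator lemma \cite[Lemma II.1]{DL}: for bounded $f$,
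\begin{equation}\label{comm}
U\cdot\nabla(f*\omega_\delta)-(U\cdot\nabla f)*\omega_\delta\to0\quad\text{in }L^1_{\rm loc}.
\end{equation}
It also applies to convolution in $(t,x)$.

For $\eps>0$, standard parabolic theory gives a unique solution of \eqref{CL} in $C([0,T];L^1)\cap L^2(0,T;H^1)$. It takes values in $[0,1]$ and has constant mass. The $L^1$ distance between two solutions does not increase, and if one of them has a source term $f$, it increases at most by $\int\|f\|_{L^1}dt$.

\begin{lemma}\label{prel}
Let $\eps>0$ and $\rho=\rho_{k,\eps}$. For $c\in[0,1]$,
\begin{equation}\label{entk}
\p_t(\rho-c)^++\nabla\cdot\big(\one_{\{\rho>c\}}(F_k(\rho)-F_k(c))U\big)+\one_{\{\rho>c\}}F_k(c)\nabla\cdot U\le\eps\Delta(\rho-c)^+ .
\end{equation}
For every $u\in C_c^\infty$ with values in $[0,1]$,
\begin{equation}\label{time}
\|\rho(t)-\rho(t')\|_{L^1}\le2\|\rho^0-u\|_{L^1}+|t-t'|\,\|\nabla\cdot(F_k(u)U)-\eps\Delta u\|_{L^1}.
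\end{equation}
In particular, $t\mapsto\rho(t)\in L^1$ has a modulus of continuity that is uniform in $k$, in $\eps$, and for $U$ in bounded subsets of $L^\infty\cap W^{1,1}_{\rm loc}$.
\end{lemma}

\begin{proof}
For $S$ smooth and convex and $P(r)=\int_0^rS''F_k$, the chain rule in $H^1$ gives
\[
\p_tS(\rho)+\nabla\cdot\big((S'F_k-P)(\rho)U\big)+P(\rho)\nabla\cdot U\le\eps\Delta S(\rho).
\]
Letting $S''$ concentrate at $c$ from the right yields \eqref{entk}. By contraction, the left-hand side of \eqref{time} is at most $\|\rho(|t-t'|)-\rho^0\|_{L^1}$. We bound this by comparing $\rho$ with $u$, seen as a stationary solution with a source. Finally, we may choose $u$ close to $\rho^0$ with $\max u<1$, and then $F_k'(u)$ is bounded uniformly in $k$.
\end{proof}

\subsection{Entropy inequalities and contraction}

Let $b,g$ be continuous on a compact interval $I$, with $b$ nondecreasing and $0\le g\le b$. Set
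\[
Q(w,c)=\one_{\{w>c\}}(g(w)-g(c)).
\]
We consider Young measures $(\nu_{t,x})$ on $I$, write $\av{f(w)}=\int f\,d\nu_{t,x}$, and require $\av{b(w)}\in L^1(Q_T)$. Functions are identified with Dirac masses. We call $\nu$ a \emph{subsolution with defect $m$}, where $m\ge0$ is a finite measure, if for all $c\in I$
\begin{equation}\label{E+}
\p_t\av{(b(w)-b(c))^+}+\nabla\cdot(\av{Q(w,c)}U)+\av{\one_{\{w>c\}}}g(c)\nabla\cdot U\le m .
\end{equation}
It is an \emph{entropy solution} if $m=0$ and $\p_t\av{b(w)}+\nabla\cdot(\av{g(w)}U)=0$. It has \emph{datum} $u^0$ if $\int\av{|b(w)-u^0|}\,dx\to0$ as $t\to0$ outside a null set. For an entropy solution, we may subtract the equation from \eqref{E+} and let the constant increase to $c$. This gives
\begin{equation}\label{E-}
\p_t\av{(b(c)-b(w))^+}+\nabla\cdot(\av{Q(c,w)}U)-\av{\one_{\{w<c\}}}g(c)\nabla\cdot U\le0 .
\end{equation}

\begin{lemma}[Contraction]\label{kato}
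Let $\nu$ be a subsolution with defect $m$ and datum $u^0$, and let $\tilde\nu$ be an entropy solution with datum $\tilde u^0$. With averages taken against $\nu_{t,x}\otimes\tilde\nu_{t,x}$,
\begin{equation}\label{K}
\p_t\av{(b(w)-b(\tilde w))^+}+\nabla\cdot(\av{Q(w,\tilde w)}U)\le m ,
\end{equation}
and for almost every $t$,
\begin{equation}\label{K1}
\int\av{(b(w)-b(\tilde w))^+}\,dx\le\int(u^0-\tilde u^0)^+dx+m(Q_T).
\end{equation}
\end{lemma}

\begin{proof}
Take the test function $\varphi(t,x)\theta_\delta(t-t')\omega_\delta(x-y)$, where $\varphi\ge0$ and $\theta_\delta$ is a mollifier in time. Use \eqref{E+} for $\nu$ in the variables $(t,x)$ with $c=\tilde w$, and \eqref{E-} for $\tilde\nu$ in the variables $(t',y)$ with $c=w$. Integrate in the remaining variables and add. The terms of order zero combine into
\[
Q(w,\tilde w)\,\nabla\cdot U(x)+\one_{\{w>\tilde w\}}g(w)\big(\nabla\cdot U(y)-\nabla\cdot U(x)\big).
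\]
The second part contributes $o(1)$ as $\delta\to0$, since $\nabla\cdot U\in L^1_{\rm loc}$. Averaging against $\nu_{t,x}\otimes\tilde\nu_{t',y}$, we obtain
\begin{align*}
0\le{}&\int\varphi\,dm+\iint\Big(\av{(b(w)-b(\tilde w))^+}\p_t\varphi+\av{Q}U(x)\cdot\nabla\varphi\Big)\theta_\delta\omega_\delta\\
&+\iint\varphi\av{Q}\theta_\delta\Big((U(x)-U(y))\cdot\nabla\omega_\delta+\omega_\delta\nabla\cdot U(x)\Big)+o(1).
\end{align*}
Put $y=x-\delta z$ and $t'=t-\delta\sigma$. Continuous functions on $I^2$ are uniform limits of sums of products. Hence the two averages converge, boundedly and locally in measure, to their values at $(t',y)=(t,x)$. Moreover $(U(x)-U(x-\delta z))/\delta\to DU(x)z$ in $L^1_{\rm loc}$, and
\[
\int\big(DU(x)z\cdot\nabla\omega(z)+\omega(z)\nabla\cdot U(x)\big)dz=0 .
\]
So the last integral tends to $0$, which proves \eqref{K}. Since $|Q|\le b(w)+b(\tilde w)$, the flux in \eqref{K} is integrable. Testing with $\eta_R$ gives \eqref{K1}.
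\end{proof}

We apply this with $w=\rho+p\in I=[0,2]$. For finite $k$, let $b_k$ be the inverse of $r\mapsto r+r^k$ and let $g_k=F_k\circ b_k$. We have $0\le\min(w,1)-b_k(w)\le\max_{r\in[0,1]}\min(r^k,1-r)$ and $g_k=b_k(1-w+b_k)$. Therefore $b_k$ and $g_k$ converge uniformly to
\[
b_\infty(w)=\min(w,1),\qquad g_\infty(w)=b_\infty(w)-(w-1)^+ .
\]
The next lemma shows that the single inequality in \eqref{S} contains all the entropy inequalities.

\begin{lemma}\label{weakent}
If $(\rho,p)$ solves \eqref{S}, then $w=\rho+p$ is an entropy solution for $(b_\infty,g_\infty)$.
\end{lemma}

\begin{proof}
Let $\chi=\one_{\{\rho=1\}}$. By \eqref{mu},
\[
\p_t\rho+U\cdot\nabla\rho=(\chi-\rho)\nabla\cdot U+\mu,\qquad U\cdot\nabla p=(\chi-p)\nabla\cdot U+\mu .
\]
Let $S\in C^1$ with $0\le S'\le1$. We mollify these equations in $(t,x)$ and multiply them by $S'(\rho*\omega_\delta)$ and $S'(p*\omega_\delta)$ respectively. Using \eqref{comm} and $0\le S'\,\mu*\omega_\delta\le\mu*\omega_\delta$, we find in the limit
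\[
\p_tS(\rho)+U\cdot\nabla S(\rho)\le S'(\rho)(\chi-\rho)\nabla\cdot U+\mu,\qquad U\cdot\nabla S(p)\ge S'(p)(\chi-p)\nabla\cdot U .
\]
Let $c\in[0,1)$, and let $S\to(\cdot-c)^+$ with $S'\to\one_{(c,\infty)}$ pointwise. We obtain
\begin{gather*}
\p_t(\rho-c)^++\nabla\cdot\big(((\rho-c)^+-p)U\big)+c\,\one_{\{\rho>c\}}\nabla\cdot U\le0,\\
-\nabla\cdot((p-c)^+U)+(1-c)\one_{\{p>c\}}\nabla\cdot U\le0 .
\end{gather*}
These are \eqref{E+} for the constants $c$ and $1+c$. For the constant $2$ there is nothing to prove.
\end{proof}

\subsection{Strong convergence of the density and of the pressure}

\begin{proposition}[Convergence of the density]\label{dens}
Let $\eps_n\to0$, and let either $k_n\equiv k<\infty$ or $k_n\to k=\infty$. Let $U_n\to U$ in $W^{1,1}_{\rm loc}$, with $U_n$ bounded in $L^\infty$. The corresponding solutions $\rho_n$ of \eqref{CL} converge in $C([0,T];L^1)$ to a limit $\rho$ that depends only on $k$, $U$ and $\rho^0$. Every Young measure generated by a subsequence of $w_n=\rho_n+\rho_n^{k_n}$ is an entropy solution for $(b_k,g_k)$ with datum $\rho^0$, and $b_k(w)=\rho(t,x)$ almost surely.
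\end{proposition}

\begin{proof}
Suppose first that $\eps_n>0$, and let $\nu$ be such a Young measure. For all but countably many $c$, we have $\nu_{t,x}(\{c\})=0$ almost everywhere. For these $c$ we may pass to the limit in \eqref{entk}, written with the constant $b_{k_n}(c)$, and we get \eqref{E+} with $m=0$. The other values of $c$ follow by right continuity. The equation passes to the limit as well. The mass bound and the modulus of continuity in Lemma~\ref{prel} show that $\av{b_k(w)}\in L^1(Q_T)$ and that $\nu$ has datum $\rho^0$.

Apply \eqref{K1}, in both orders, to any two of these Young measures, possibly equal. It shows that $b_k(w)$ is almost surely equal to one function $\rho(t,x)$, common to all of them. Thus $\rho_n\to\rho$ in $L^1_{\rm loc}(Q_T)$, and by equicontinuity in $C([0,T];L^1_{\rm loc})$. The limit conserves mass because its flux is integrable. Hence $\rho_n(t)\to\rho(t)$ in $L^1$ for each $t$, and uniformly in $t$ by equicontinuity again.

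For finite $k$, $b_k$ is injective, so $\rho$ is the unique entropy solution of \eqref{CL} with $\eps=0$. We denote it by $\rho_{k,0}$. It inherits conservation of mass, contraction and Lemma~\ref{prel}. The proof therefore also applies when some $\eps_n$ vanish.
\end{proof}

\begin{corollary}\label{exist}
For $k=\infty$, let $p=\av{(w-1)^+}$, which is the weak-$*$ limit of $\rho_n^{k_n}$ along the subsequence. Then $(\rho,p)$ solves \eqref{S}.
\end{corollary}

\begin{proof}
Since $\min(w,1)=\rho$ almost surely, $p(1-\rho)=0$ and $\av{g_\infty(w)}=\rho(1-p)$. For $c<1$ we have $\av{Q(w,c)}=(\rho-c)^+-p$. Letting $c\uparrow1$ in \eqref{E+} gives \eqref{mu}.
\end{proof}

We now describe the obstruction to the uniqueness of the pressure. Consider the functions $h$ such that
\begin{equation}\label{inv}
0\le h\le\one_{\{\rho^0=1\}},\qquad\nabla\cdot(hU)=0 .
\end{equation}
This class is stable under countable convex combinations, and $\{\rho^0=1\}$ has finite measure. So it contains an element $h_*$ whose positivity set contains all the others, up to null sets. We define
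\[
Z=\{h_*>0\}.
\]
For example, a saturated disc in rigid rotation belongs to $Z$.

\begin{lemma}\label{invariant}
Let $h\ge0$ be bounded with $\nabla\cdot(hU)=0$, and let $E=\{h>0\}$.
\begin{itemize}
\item[(i)] An inequality $\p_tu+\nabla\cdot(vU)\le f$, with $u,v$ bounded and $f\in L^1_{\rm loc}$, remains true when $u,v,f$ are multiplied by $\one_E$ or by $\one_{E^c}$.
\item[(ii)] Let $\rho$ be $\rho_{k,0}$ or the density of a solution of \eqref{S}. If $\rho(t)=1$ on $E$ at one time, then this holds at all times, and $E\subset Z$ up to a null set.
\end{itemize}
\end{lemma}

\begin{proof}
We have $U\cdot\nabla h=-h\nabla\cdot U$. By \eqref{comm},
\[
U\cdot\nabla\frac h{h+\sigma}=-\frac{\sigma h}{(h+\sigma)^2}\nabla\cdot U\qquad(\sigma>0).
\]
Letting $\sigma\to0$ gives $U\cdot\nabla\one_E=0$. By \eqref{comm} again, $U\cdot\nabla(\one_E*\omega_\delta)\to0$ in $L^1_{\rm loc}$. Multiplying the inequality by $\one_E*\omega_\delta$, or by $1-\one_E*\omega_\delta$, proves (i).

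By (i), $\int_E\rho(t)$ is constant. Under the assumption of (ii) it equals $|E|<\infty$, so $\rho(t)=1$ on $E$ for all $t$. Taking $t=0$, we see that a positive multiple of $h$ satisfies \eqref{inv}.
\end{proof}

\begin{proposition}[Rigidity of the pressure]\label{press}
Two entropy solutions for $(b_\infty,g_\infty)$ with datum $\rho^0$ are equal to the same Dirac mass almost everywhere in $(0,T)\times Z^c$.
\end{proposition}

\begin{proof}
By \eqref{K1}, $b_\infty(w)=b_\infty(\tilde w)=\rho$ almost surely, where $\rho$ is the limit in Proposition~\ref{dens}. Hence $\av{Q(w,\tilde w)}=-h$, where
\[
h=\av{(w-\tilde w)^+},\qquad 0\le h\le\one_{\{\rho=1\}} .
\]
Inequality \eqref{K} reduces to $\nabla\cdot(hU)\ge0$. Since $hU\in L^1(Q_T)$, testing with $\eta_R$ shows that this nonnegative measure is zero. For almost every $t$ we thus have $\nabla\cdot(h(t)U)=0$, and $h(t)=0$ outside $Z$ by Lemma~\ref{invariant}. Exchanging the two solutions gives $w=\tilde w$ almost surely there.
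\end{proof}

\subsection{The complementarity equation and the boundary condition}

When $U$ is Lipschitz, we denote its flow by $X_s$ and the Jacobian by
\[
J(s,x)=\exp\int_0^s\nabla\cdot U(X_\sigma x)\,d\sigma .
\]

\begin{lemma}[Restriction to streamlines]\label{lift}
Let $U$ be Lipschitz and let $u,v,f$ be bounded, with $\p_tu+\nabla\cdot(vU)\le f$. For almost every $x$, the same functions evaluated at $(t,X_sx)$ satisfy
\[
\p_t(Ju)+\p_s(Jv)\le Jf\quad\text{in }(0,T)\times\R .
\]
The same holds for the weak formulation that includes initial data.
\end{lemma}

\begin{proof}
For test functions $\alpha,\theta\ge0$, take $\varphi(t,y)=\int\alpha(t,s)\theta(X_{-s}y)\,ds$. It is Lipschitz with compact support, and $U\cdot\nabla\varphi=\int\p_s\alpha\,\theta(X_{-s}y)\,ds$. The change of variables $y=X_sx$ gives the stated inequality, tested with $\alpha$ and integrated against $\theta(x)\,dx$. Since $\theta$ is arbitrary, it remains to let $\alpha$ range over a countable dense family.
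\end{proof}

We define the time at which the streamline from $x$ leaves the saturated zone by
\[
\tau(t,x)=\sup\{\sigma\ge0:\ \rho(t,X_sx)=1\text{ for a.e. }s\in(0,\sigma)\}.
\]

\begin{proposition}\label{formula}
Every solution of \eqref{S} satisfies $\nabla\cdot((1-p)U)=0$ in $\Omega(t)$ for almost every $t$. If $U$ is Lipschitz, then almost everywhere in $(0,T)\times Z^c$,
\begin{equation}\label{pform}
p(t,x)=\begin{cases}1-J(\tau(t,x),x)&\text{if }\tau(t,x)<\infty,\\ 1&\text{if }\tau(t,x)=\infty.\end{cases}
\end{equation}
For almost every $(t,x)$ with $0<\tau<\infty$, the pressure $p(t,X_sx)$ tends essentially to $0$ as $s\uparrow\tau$.
\end{proposition}

\begin{proof}
Consider the functions $\varphi=\omega_\delta(\cdot-x_0)$ with $\delta$ and $x_0$ rational. For $t$ outside a common null set, the derivative of $\int\rho\varphi$ exists and equals $\int\rho(1-p)U\cdot\nabla\varphi$. If $\varphi$ is supported in $\Omega(t)$, then $\int\rho\varphi$ is maximal at time $t$, and this derivative vanishes. By density of the points $x_0$, and letting $\delta\to0$, we get the first claim.

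Let $U$ be Lipschitz. We apply Lemma~\ref{lift} to the continuity equation and to \eqref{mu}. For almost every $(t,x)$, the functions of $s$ have two properties.
\begin{itemize}
\item $J(1-p)$ is constant on every interval where $\rho=1$ almost everywhere. This is the previous argument in dimension one.
\item $\p_s(Jp)\ge\one_{\{\rho=1\}}\p_sJ$. Hence $p$ has one-sided essential limits, and $p(s^-)\le p(s^+)$.
\end{itemize}
Fix $s$ and suppose that $\sigma=s+\tau(t,X_sx)$ is finite. The set $\{\rho<1\}$, on which $p=0$, has positive measure in every right neighbourhood of $\sigma$. So $p(\sigma^+)=0$, and then $p(\sigma^-)=0$. It follows that
\[
1-p(s^+)=J(\sigma,x)/J(s,x)=J(\sigma-s,X_sx).
\]
This proves the first case of \eqref{pform} and the last claim.

Now let $h=(1-p(t))\one_{\{\tau=\infty\}}\le\one_{\{\rho(t)=1\}}$. Along almost every streamline, $Jh$ vanishes up to some $s\in[-\infty,\infty]$ and is constant afterwards. Thus, for $\sigma>0$, $J(\sigma,\cdot)\,h\circ X_\sigma\ge h$ almost everywhere. Both sides have the same finite integral, so they are equal. The measure $h\,dx$ is therefore invariant under the flow, that is, $\nabla\cdot(hU)=0$. By Lemma~\ref{invariant}, $h=0$ outside $Z$.
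\end{proof}

\subsection{Main theorem}

\begin{theorem}[Stiff limit]\label{main}
Let $U\in L^\infty\cap W^{1,1}_{\rm loc}(\R^d)$ and $\rho^0\in L^1(\R^d)$ with $0\le\rho^0\le1$.
\begin{itemize}
\item[(i)] System \eqref{S} has a solution $(\rho,p)$. The density is unique, and two solutions satisfy
\[
\|(\rho-\tilde\rho)^+(t)\|_{L^1}\le\|(\rho^0-\tilde\rho^0)^+\|_{L^1}.
\]
The pressure is unique outside $Z$. If $|Z|>0$, it is not unique on $Z$.
\item[(ii)] As $k\to\infty$ and $\eps\to0$, with $\eps=0$ allowed and without extraction,
\[
\rho_{k,\eps}\to\rho\ \text{ in }C([0,T];L^1(\R^d)),\qquad p_{k,\eps}\to p\ \text{ in }L^1((0,T)\times Z^c).
\]
On $Z$ we have $p_{k,0}=1$, so that $p_{k,0}$ converges in $L^1(Q_T)$. If $U$ is a gradient, then $U=0$ almost everywhere on $Z$, and $p_{k,\eps}U\to pU$ in $L^1(Q_T)$.
\item[(iii)] For almost every $t$, $\nabla\cdot((1-p)U)=0$ in $\Omega(t)$. If $U$ is Lipschitz, $p$ is given by \eqref{pform} outside $Z$, and it vanishes at the front of the saturated zone along almost every streamline.
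\end{itemize}
\end{theorem}

\begin{proof}
Existence is Corollary~\ref{exist}. Contraction and uniqueness follow from Lemmas~\ref{kato} and~\ref{weakent} and from Proposition~\ref{press}. By Lemma~\ref{invariant}, $\rho=1$ on $Z$, and for every $\theta\in[0,1]$ the pair $(\rho,\ p\one_{Z^c}+\one_Z-\theta h_*)$ is again a solution. This proves (i).

The convergence of the densities is Proposition~\ref{dens}. By Proposition~\ref{press}, all limiting Young measures equal $\delta_{\rho+p}$ outside $Z$, so $p_{k,\eps}\to p$ locally in measure there. Since $0\le p_{k,\eps}\le\rho_{k,\eps}$, the convergence holds in $L^1$. Lemma~\ref{invariant} gives $\rho_{k,0}=1$ on $Z$. If $U=\nabla D$, we test $\nabla\cdot(h_*U)=0$ with $D\eta_R$. As $D$ is Lipschitz, $|D\nabla\eta_R|\le C\one_{\{|x|\ge R\}}$ for $R\ge1$, and we find $\int h_*|U|^2=0$. This proves (ii), and (iii) is Proposition~\ref{formula}.
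\end{proof}

\begin{remark}
Under the assumptions of \cite{MPS}, uniqueness shows that $\rho$ is the density constructed there, so it is bounded in $BV$.
\end{remark}

\begin{remark}
The set $Z$ cannot be removed from (ii). Take $d=2$, $\rho^0=\one_{B_1}$ and $U=\chi(|x|)x^\perp$ with $\chi$ a smooth cutoff. Then $p_{k,0}=\one_{B_1}$. For $\eps>0$, the density is radial and solves the heat equation, so $p_{k,\eps}\to0$ when $k\to\infty$ first.
\end{remark}

\section{Convergence rate and loss of BV regularity}\label{sec3}

\subsection{The unidimensional case}

Let $J>0$ be smooth on $\R$ and constant near $\pm\infty$, with $|J'|\le\Lambda J$. Let $0<\delta\le1/2$ and $\lambda=1-\delta$. We denote by $\mathcal F_\delta$ the class of concave $C^1$ functions $F$, defined on some interval $[0,\bar r]$ with $\bar r\le1$, such that $F(\bar r)=0$ and $F(r)=r$ on $[0,\lambda]$. We consider the entropy solution of
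\begin{equation}\label{1D}
\p_t(Ju)+\p_s(JF(u))=0,\qquad u(0)=u^0\in C_c^1(\R),\quad0\le u^0\le\lambda .
\end{equation}

\begin{proposition}\label{rate1}
The solutions $u,\tilde u$ associated with two fluxes in $\mathcal F_\delta$ satisfy, for $t\le T$,
\[
\int J|u-\tilde u|(t)\,ds\le C(T,\Lambda)\,\delta\int J\big(u^0+|\p_su^0|\big)\,ds .
\]
\end{proposition}

The proof compares $u$ with a model in which waiting individuals pile up instead of forming a queue. We first recall the control formula. Extend $F$ affinely to $\R$, and let $L(v)=\sup_r(F(r)-vr)$ for $F'(\bar r)\le v\le1$. The function $N(t,s)=\int_s^\infty Ju$ is the viscosity solution of $\p_tN=JF(-\p_sN/J)$ with datum $N^0(s)=\int_s^\infty Ju^0$. This follows by vanishing viscosity in the variable $\int^sJ$; see also \cite{KR}. By \cite[\S10.3]{Ev},
\begin{equation}\label{HL}
N(t,s)=\inf\Big\{N^0(\gamma(0))+\int_0^tJ(\gamma)L(\dot\gamma):\ \gamma(t)=s,\ F'(\bar r)\le\dot\gamma\le1\Big\}.
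\end{equation}

From now on $t\in(0,T]$ is fixed and omitted from the notation. Let $\kappa=\max F$ and let $r_*$ be the smallest maximizer, so that $\lambda\le\kappa\le r_*\le1$. Let $\varrho:[0,\kappa]\to[0,r_*]$ be the inverse of $F$. For $s-t\le a\le s$ we set $j=j(a,s)=\min_{[a,s]}J$ and $W=t-s+a$, and we define
\begin{align*}
A(a,s)&=\max_{0\le q\le\kappa j}\Big(qt-\int_a^sJ\varrho(q/J)\Big),& n(s)&=\min_{s-t\le a\le s}\big(N^0(a)+A(a,s)\big),\\
A_\infty(a,s)&=jW,& n_\infty(s)&=\min_{s-t\le a\le s}\big(N^0(a)+A_\infty(a,s)\big).
\end{align*}
Here $j$ is the narrowest section of the road from $a$ to $s$, and $W$ is the delay with respect to free motion.

The function $\phi(\zeta)=\varrho(\zeta)-\zeta$ is convex and nondecreasing. It vanishes on $[0,\lambda]$ and is at most $\delta$. The maximum in $A$ may therefore be restricted to $q=\theta j$ with $\lambda\le\theta\le\kappa$, which gives
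\begin{equation}\label{B}
B:=A_\infty-A=\min_{\lambda\le\theta\le\kappa}\Big((1-\theta)jW+\int_a^sJ\phi(\theta j/J)\Big),\qquad0\le B\le\delta jW .
\end{equation}
Both $A$ and $A_\infty$ are continuous, nonnegative and nonincreasing in $s$, and they vanish when $W=0$. It follows that $n$ and $n_\infty$ are continuous and nonincreasing. They equal the mass $M=\int Ju^0$ near $-\infty$, and $0$ near $+\infty$.

The next operator sends the piled-up mass backwards, at density $r$:
\[
\mathcal S_rn(s)=\min_{z\ge s}\Big(n(z)+r\int_s^zJ\Big).
\]

\begin{lemma}\label{sandwich}
We have $\mathcal S_{r_*}n\le N\le n$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Fix $a\in[s-t,s]$. For $0\le q<\kappa j$, the curve $\dot\gamma=F'(\varrho(q/J(\gamma)))$ goes from $a$ to $s$ in a time $D(q)$. This time is continuous in $q$, and $D(0)=s-a\le t$. Along the curve,
\[
JL(\dot\gamma)=q-\dot\gamma J\varrho(q/J).
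\]
If $D(q)=t$ for some $q$, the action of this curve is at most $A(a,s)$. Otherwise $D(q)<t$ for all $q$, and we spend the remaining time at a point where $J=j$. This costs $\kappa j$ per unit time, so the action is at most $A(a,s)+(\kappa j-q)t$. Letting $q\to\kappa j$ gives $N\le n$.

\emph{Lower bound.} Let $\gamma$ be admissible in \eqref{HL}, and let $y_*$ minimize $J$ on its range. Put $a=\min(\gamma(0),y_*)$ and $z=\max(s,y_*)$. Then $j(a,z)=J(y_*)$. The path crosses $[a,y_*]$ forwards before it visits $y_*$, and $[y_*,z]$ forwards afterwards. Hence
\[
\int_0^tf(\gamma)\dot\gamma^+\ge\int_a^zf\qquad\text{for every continuous }f\ge0 .
\]
In particular $z-a\le t$. Let $0\le q\le\kappa J(y_*)$. In the definition of $L$, take $r=\varrho(q/J)$ if $v\ge0$, and $r=r_*$ if $v<0$. On the range of $\gamma$ we get
\[
JL(v)\ge q-r_*Jv+J\big(r_*-\varrho(q/J)\big)v^+ .
\]
Integrating along $\gamma$ yields
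\[
\int_0^tJL(\dot\gamma)\ge qt-\int_a^zJ\varrho(q/J)+r_*\int_a^{\gamma(0)}J+r_*\int_s^zJ .
\]
Since $u^0\le r_*$, we have $N^0(\gamma(0))+r_*\int_a^{\gamma(0)}J\ge N^0(a)$. After maximizing in $q$, we see that the total cost of $\gamma$ is at least $n(z)+r_*\int_s^zJ$.
\end{proof}

The main step is to bound $n-n_\infty$ in total variation, and not only uniformly.

\begin{lemma}\label{TV}
We have $\mathrm{TV}(n-n_\infty)\le C(T,\Lambda)\,\delta\int J(u^0+|\p_su^0|)$.
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$, let $I=[i,i+1]$, $I'=[i-T,i+1]$ and $\bar J=\max_{I'}J$. We order the set $\mathcal D=\{(a,s):s\in I,\ s-t\le a\le s\}$ componentwise.

\emph{Step 1: a one-sided estimate on $B$.} Define
\[
K(s)=\delta(1+\Lambda T)\bar Js-\int_{I'}J(y)\,\phi\Big(\frac{\kappa\,j(y,\max(y,s))}{J(y)}\Big)dy .
\]
This function is nondecreasing, and its oscillation on $I$ is at most $C\delta\bar J$. We claim that for $(a,s)\le(a',s')$ in $\mathcal D$,
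\begin{equation}\label{Bmon}
B(a,s)-B(a',s')\le\delta\bar J(a'-a)+K(s')-K(s).
\end{equation}
Let $\theta$ be optimal in \eqref{B} at $(a',s')$, and use it at $(a,s)$ as well. Write $j'$ and $W'$ for the values at $(a',s')$. We have $j'\ge j-\Lambda\bar J(s'-s)$ and $W'\ge W-(s'-s)$, so
\[
(1-\theta)(jW-j'W')\le\delta(1+\Lambda T)\bar J(s'-s).
\]
In the difference of the two integrals, the points $y<a'$ contribute at most $\delta\bar J(a'-a)$, and the points $y>s$ give a nonpositive term. For $y\in[a',s]$ and $c=j(a',y)$, we have $j\le\min(c,j(y,s))$ and $j'=\min(c,j(y,s'))$. With $J=J(y)$, it follows that
\[
\phi\Big(\frac{\theta j}J\Big)-\phi\Big(\frac{\theta j'}J\Big)\le\phi\Big(\frac{\theta j(y,s)}J\Big)-\phi\Big(\frac{\theta j(y,s')}J\Big)\le\phi\Big(\frac{\kappa j(y,s)}J\Big)-\phi\Big(\frac{\kappa j(y,s')}J\Big).
\]
The first inequality uses the monotonicity of $\phi$, and the second uses its convexity too. Multiplying by $J$ and integrating in $y$ proves \eqref{Bmon}.

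\emph{Step 2: submodularity.} Let $a\le a'\le s\le s'$ with $s'-a\le t$. Then
\begin{equation}\label{sub}
A_\infty(a,s)+A_\infty(a',s')\le A_\infty(a',s)+A_\infty(a,s').
\end{equation}
Indeed, write the left-hand side as $j_1W_1+j_2W_2$, labelled so that $j_1\le j_2$. Let $W_0=t-s'+a\le W_1$. Since $j(a,s')=j_1$ and $j(a',s)\ge j_2$, the right-hand side is at least
\[
j_2(W_1+W_2-W_0)+j_1W_0=j_1W_1+j_2W_2+(j_2-j_1)(W_1-W_0).
\]

Set $f(a,s)=N^0(a)+\delta\bar Ja+A_\infty(a,s)$ and $\hat n(s)=\min_af(a,s)$. We claim that if $e$ is continuous and nonincreasing on $\mathcal D$, then $\min_a(f+e)-\hat n$ is nonincreasing on $I$. Take $s<s'$. Let $a$ minimize $(f+e)(\cdot,s)$ and let $a'$ minimize $f(\cdot,s')$. The points $(a\vee a',s')$ and $(a\wedge a',s)$ belong to $\mathcal D$. By \eqref{sub} and the monotonicity of $e$,
\[
(f+e)(a\vee a',s')+f(a\wedge a',s)\le(f+e)(a,s)+f(a',s'),
\]
which proves the claim.

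We apply it to $e=-B-\delta\bar Ja-K$, which is allowed by \eqref{Bmon}, and to $e=-\delta\bar Ja$. Thus $n-K-\hat n$ and $n_\infty-\hat n$ are nonincreasing on $I$. Their oscillations are at most $C\delta\bar J$, because $|n-n_\infty|\le\delta T\bar J$ by \eqref{B} and $\hat n-n_\infty$ takes values in $\delta\bar JI'$. Hence
\begin{equation}\label{TVloc}
\mathrm{TV}_I(n-n_\infty)\le C\delta\bar J .
\end{equation}

\emph{Step 3: summation.} Suppose that $u^0\le\frac12e^{-\Lambda T}$ on $I'$. Then on $\mathcal D$,
\[
N^0(s-t)-N^0(a)\le\tfrac12jW\le A\le A_\infty .
\]
So $n(s)=n_\infty(s)=N^0(s-t)$ on $I$, and this interval contributes nothing. Otherwise
\[
\tfrac12e^{-\Lambda T}\le\max_{I'}u^0\le\int_{I'}(u^0+|\p_su^0|),
\]
and therefore $\bar J\le C\int_{I'}J(u^0+|\p_su^0|)$. Summing \eqref{TVloc} over these intervals concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rate1}]
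Let $N_\infty=\mathcal S_1n_\infty$. This function is nonincreasing and $N_\infty+\int^sJ$ is nondecreasing. So $u_\infty=-N_\infty'/J$ takes values in $[0,1]$. It has mass $M$ and does not depend on $F$. It is enough to compare $u$ with $u_\infty$.

The functions $G=n-\mathcal S_{r_*}n$ and $G_\infty=n_\infty-N_\infty$ are continuous, nonnegative and compactly supported. A running minimum is locally constant where it lies strictly below the function. Hence $(\mathcal S_{r_*}n)'=-r_*J$ on $\{G>0\}$, and $u_\infty=1$ on $\{G_\infty>0\}$. On each component of $\{G>0\}$, the integral of $r_*J$ equals the decrease of $n$. Thus $r_*\int_{\{G>0\}}J\le M$.

We split $\R$ into three sets.
\begin{itemize}
\item On $\Gamma=\{G=G_\infty=0\}$, Lemma~\ref{sandwich} gives $N-N_\infty=n-n_\infty$. The derivatives agree almost everywhere on $\Gamma$, so $\int_\Gamma J|u-u_\infty|\le|D(n-n_\infty)|(\Gamma)$.
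\item On the open set $O=\{G>G_\infty\}$, we use $(u-u_\infty)^+\le(1-r_*)+(r_*-u_\infty)$. At the endpoints of a component $(\alpha,\beta)$ of $O$ we have $G=G_\infty$, and so
\[
\int_\alpha^\beta J(r_*-u_\infty)=(n-n_\infty)(\alpha)-(n-n_\infty)(\beta).
\]
\item Elsewhere $G_\infty>0$, and $u\le1=u_\infty$.
\end{itemize}
Since $(1-r_*)/r_*\le2\delta$, we obtain
\[
\int J(u-u_\infty)^+\le\mathrm{TV}(n-n_\infty)+2\delta M .
\]
The masses of $u$ and $u_\infty$ are equal, so $\int J|u-u_\infty|=2\int J(u-u_\infty)^+$. We conclude with Lemma~\ref{TV}.
\end{proof}

\subsection{The optimal rate in any dimension}

We write $\|\rho^0\|_{BV}$ for the sum of the $L^1$ norm and the total variation.

\begin{theorem}[Convergence rate]\label{rate}
In the setting of Theorem~\ref{main}, assume that $\nabla\cdot U\in L^\infty$ and $\rho^0\in BV$. Then for $k\ge2$,
\[
\sup_{0\le t\le T}\|\rho_{k,0}(t)-\rho(t)\|_{L^1(\R^d)}\le C\,\|\rho^0\|_{BV}\,\frac{\log k}k ,
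\]
where $C$ depends only on $T$, $\|U\|_\infty$ and $\|\nabla\cdot U\|_\infty$. The rate is optimal: for $U=e_1$, $\rho^0=\one_{[0,1]^d}$ and every $t>0$,
\[
\liminf_{k\to\infty}\frac k{\log k}\,\|\rho_{k,0}(t)-\rho(t)\|_{L^1}\ge2 .
\]
\end{theorem}

\begin{proof}
We may assume $k\ge20$, so that $\delta=3\log k/k\le1/2$. By Theorem~\ref{main}, it suffices to prove the same bound for $\rho_{k,0}-\rho_{k',0}$, for all $k'\ge k$. By contraction and Proposition~\ref{dens}, we may assume that $\rho^0\in C_c^\infty$ and replace $U$ by a mollification. We also replace $\rho^0$ by $u^0=(1-\delta)\rho^0$, which changes each solution by at most $\delta\|\rho^0\|_{L^1}$. For $l\in\{k,k'\}$, let $\rho_l$ be the inviscid solution with exponent $l$ and datum $u^0$.

\emph{Step 1: reduction to fluxes in $\mathcal F_\delta$.} Set
\[
b(r)=\int_0^r\max(F_l',1-1/l),\qquad\tilde F_l=F_l\circ b^{-1},\qquad r_l=(l(l+1))^{-1/l}.
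\]
Then $\tilde F_l'(b(r))=\min\big(1,F_l'(r)/(1-1/l)\big)$, so $\tilde F_l$ is concave and $C^1$. It vanishes at $b(1)\le1$. It is the identity on $[0,F_l(r_l)]$, and
\[
F_l(r_l)\ge1-\frac{\log(l(l+1))}l-\frac1{l(l+1)}\ge1-\delta .
\]
Hence $\tilde F_l\in\mathcal F_\delta$. Let $u_l$ be the Kruzhkov solution with flux $\tilde F_l(u)U$ and datum $u^0$.

Since $u^0\le r_l$, we have $0\le F_l'(u^0)\le1$. Estimate \eqref{time} with $u=u^0$ then shows that $\p_t\rho_l$ is a measure on $Q_T$ of mass at most $C\|\rho^0\|_{BV}$. The function $\beta(r)=r-b(r)$ is nondecreasing and $1/l$-Lipschitz, and
\[
(r-c)^+=(b(r)-b(c))^++(\beta(r)-\beta(c))^+ .
\]
By \eqref{entk}, $\rho_l$ is therefore a subsolution for the pair $(b,F_l)$ on $[0,1]$, with defect $m=|\p_t\rho_l|/l$ and datum $b(u^0)\le u^0$. The function $b^{-1}(u_l)$ is an entropy solution for the same pair, with datum $u^0$. We apply \eqref{K1}, and use $\rho_l-b(\rho_l)\le\rho_l/l$ and the equality of the masses of $\rho_l$ and $u_l$. This gives
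\begin{equation}\label{red}
\|\rho_l(t)-u_l(t)\|_{L^1}\le C\|\rho^0\|_{BV}/l .
\end{equation}

\emph{Step 2: averaging over streamlines.} We apply Lemma~\ref{lift} to the equation for $u_l$ and to its entropy inequalities with rational constants. For almost every $x$, the function $u_l(t,X_sx)$ is the entropy solution of the equation in \eqref{1D}, with $J=J(\cdot,x)$, flux $\tilde F_l$ and datum $u^0(X_sx)$. Here $\Lambda=\|\nabla\cdot U\|_\infty$.

These equations have finite speed of propagation. So the solutions for $|s|\le R$ are unchanged if we cut off the datum and $(\log J)'$ in the region $|s|\ge R+R_0$, where $R_0$ depends only on $T$ and the two fluxes. Proposition~\ref{rate1} then gives, for almost every $(t,x)$,
\[
\int_{-R}^R|u_k-u_{k'}|(t,X_sx)\,J\,ds\le C\delta\int_{-R-R_0-2}^{R+R_0+2}\big(u^0+|U\cdot\nabla u^0|\big)(X_sx)\,J\,ds .
\]
We integrate in $x$, using $\int f(X_sx)J(s,x)\,dx=\int f$. Dividing by $2R$ and letting $R\to\infty$, we obtain
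\[
\|u_k(t)-u_{k'}(t)\|_{L^1}\le C\delta\,\|\rho^0\|_{BV}.
\]
Together with \eqref{red} and continuity in time, this proves the upper bound.

\emph{Step 3: optimality.} For $U=e_1$, the limit $\rho(t)$ is the indicator function of the cube $te_1+[0,1]^d$. By comparison, $\rho_{k,0}$ lies below the rarefaction wave issued from $\one_{\{x_1<1\}}$. Hence $(k+1)\rho_{k,0}^k\le(1+t-x_1)/t\le1/t$ on this cube. As the masses are equal,
\[
\|\rho_{k,0}(t)-\rho(t)\|_{L^1}\ge2\big(1-((k+1)t)^{-1/k}\big)\sim2\,\frac{\log k}k .\qedhere
\]
\end{proof}

\subsection{The BV estimate may fail}

Theorem~\ref{main} keeps every conclusion of the main theorem of \cite{MPS} except the BV bound. We show that this exception is necessary. A saturated block moves at the speed of its front, so its back instantly feels any stretching of the streamlines inside it.

\begin{proposition}\label{noBV}
There are $U\in C_c^\infty(\R^3)$ and a bounded Lipschitz set $E$ such that the solution with $\rho^0=\one_E$ satisfies $\rho(t)\notin BV$ for $0<t\le1/3$.
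\end{proposition}

\begin{proof}
We identify $(-3,3)^2\times\R/2\pi\mathbb Z$ with a solid torus in $\R^3$ through the volume-preserving map
\[
(x,y,\vartheta)\mapsto\big(\sqrt{2x+8}\cos\vartheta,\ \sqrt{2x+8}\sin\vartheta,\ y\big).
\]
Let $V=(x,-y,1)$. For $x>0$, the coordinates $s=\log x$, $\psi=xy$, $\zeta=\vartheta-\log x$ have Jacobian $1$, and in them $V=\p_s$. Set
\[
c=1+\tfrac12\cos\zeta,\qquad a=2\chi(x)+(1-\chi(x))\,c ,
\]
where $\chi$ is smooth with values in $[0,1]$, equal to $1$ for $x\le1/2$ and to $0$ for $x\ge1$. The function $a$ is smooth on the torus. Choose $U\in C_c^\infty$ equal to $aV$ for $|x|,|y|\le2$, and let $E=\{0<x<1,\ 0<y<1\}$.

For $t\le1/3$, let $\rho(t)$ be the indicator function of
\[
\{0<\psi<1,\ \log\psi<s-ct<0\}=\{0<x<e^{ct},\ 0<y<e^{-ct}\},
\]
and let $p=(1-c/a)\rho$. The flux is $\rho(1-p)U=c\rho V$, and $\p_t\rho+c\,\p_s\rho=0$. Moreover $a\ge c$, with equality at the front $s=ct$. Therefore
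\[
\nabla\cdot(pU)=\p_s((a-c)\rho)\ge\rho\,\p_sa=\one_{\{\rho=1\}}\nabla\cdot U .
\]
These relations hold in $\R^3$ for $(\rho,p)\one_{\{\psi>\sigma\}}$, whose support stays inside the chart, and they persist as $\sigma\to0$. So $(\rho,p)$ solves \eqref{S}, and $\rho$ is the unique density of Theorem~\ref{main}.

If $\rho(t)$ were in $BV$, the function $\int\rho(t)\,dy=\exp(-t\,c(\vartheta-\log x))$ would be in $BV$ for $0<x<1$. But the integral of the absolute value of its $x$-derivative is a positive multiple of $\int_0^1dx/x=\infty$.
\end{proof}

By lower semicontinuity, $\|\rho_{k,\eps}(t)\|_{BV}\to\infty$ in this example, although Theorems~\ref{main} and~\ref{rate} both apply. We do not know whether the BV bound can fail for smooth fields in the plane.

\end{document}
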